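\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmone}{Theorem 1}
\newtheorem*{cortwo}{Corollary 2}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sfZ}{\mathsf{Z}}
\newcommand{\sfJ}{\mathsf{J}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

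\title{The universal Picard stack and colored points on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kannan's formula for the $\bbS_n$-equivariant
weight-graded Euler characteristics of the universal Picard stack in terms of
those of $\M_{g,n}$. When power sums are expanded in variables, the substitution
in that formula simply records the multiplicity of a divisor at each point of a
curve. The theorem then follows from one stratification and a Leray--Hirsch
argument. The proof also supplies a constant term which is needed in genus one.
\end{abstract}

\maketitle

\section{Introduction}

Let $g\geq 1$ and $n\geq 0$ satisfy $2g-2+n>0$, and let
\[ \Pic_{g,n}\to\M_{g,n} \]
be the universal Picard stack in degree zero: the smooth proper family whose
fiber over a pointed complex curve is its Jacobian. For a Deligne--Mumford stack
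$X$, put
\[ \chi_k(X):=\sum_j(-1)^j\dim\gr^W_kH^j_c(X,\QQ). \]
When $\bbS_n$ acts on $X$, replacing dimension by the Frobenius characteristic
$\ch_n$ defines an element $\chi_k^{\bbS_n}(X)$ of the completed ring of
symmetric functions $\hat\Lambda=\QQ[\![p_1,p_2,\ldots]\!]$. As in \cite{Kannan},
we form the series
\[ \sfZ_g^k:=\sum_n\chi_k^{\bbS_n}(\M_{g,n})\quad\text{and}\quad
   \sfJ_g^k:=\sum_n\chi_k^{\bbS_n}(\Pic_{g,n}), \]
summed over $n\geq0$ with $2g-2+n>0$. Write $P_j:=1+p_j$, and let
$\calT\colon\hat\Lambda\to\hat\Lambda[\![x]\!]$ be the continuous $\QQ$-algebra
homomorphism with
\[ \calT(p_j)=\frac{p_j+x^j}{1-x^j},\qquad\text{or equivalently}\qquad
   \calT(P_j)=\frac{P_j}{1-x^j}. \]
The purpose of this note is to give a simpler proof of Kannan's main result
\cite[Theorem 1]{Kannan}. Set $\epsilon_{g,k}=1$ if $g=1$ and $k$ is positive and
even, and set $\epsilon_{g,k}=0$ otherwise.

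\begin{thmone}
For all $g\geq1$ and all $k$, the series $(1-x)\calT(\sfZ_g^k)$ is a polynomial
in $x$, and its value at $x=1$ is
\[ \lim_{x\to1}(1-x)\calT(\sfZ_g^k)
   =\sum_{i=0}^{\floor{k/2}}\sfJ_g^{k-2i}+\epsilon_{g,k}. \]
\end{thmone}

Define $\sfZ_g^{top}$ and $\sfJ_g^{top}$ in the same way, using topological Euler
characteristics. For $g\geq2$, the series $\sfZ_g^0$ and $\sfZ_g^{top}$ are
explicit Laurent polynomials in the $P_j$, by \cite[Theorem 1.1]{CFGP} and
\cite[Theorem 3.8]{Gorsky} respectively. We also recover the two rules which
produce the closed formulas of \cite[Corollary 2 and Theorem 3]{Kannan}.

\begin{cortwo}
Let $g\geq2$. Keeping the monomials of total exponent $1$ in $\sfZ_g^0$ and
replacing each $P_j$ by $P_j/j$ gives $\sfJ_g^0$. Doing the same with the
monomials of total exponent $2$ in $\sfZ_g^{top}$ gives $\sfJ_g^{top}$.
\end{cortwo}

\subsection{Remarks on the formula}
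For $g\geq2$, Theorem 1 is exactly the statement in \cite{Kannan}. For $g=1$, the
constant $\epsilon_{1,k}$ is absent there, but it is necessary. The series
$\sfJ_1^k$ begins with $n=1$ and so has no constant term, whereas
$\calT(\sfZ_1^k)$ also counts unmarked genus-one curves with a nonzero effective
divisor. For instance, Propositions \ref{prop:strata} and \ref{prop:pic} show that
setting all $p_j=0$ in $\calT(\sfZ_1^2)$ gives $x/(1-x)$. The constant can be
absorbed by giving $\sfJ_1^k$ an $n=0$ term, with $\M_{1,1}$ in the role of
$\Pic_{1,0}$. It does not affect the Euler characteristic of any $\Pic_{g,n}$
with $2g-2+n>0$.

\subsection{Techniques}
Write $p_j=y_1^j+y_2^j+\cdots$ and think of the indices $1,2,\ldots$ as colors.
Then $\sfZ_g^k$ counts curves on which finitely many points are colored, and the
terms of $P_1=1+y_1+y_2+\cdots$ list the possible states of a point. The terms of
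\[ \calT(P_1)=(1+y_1+y_2+\cdots)(1+x+x^2+\cdots) \]
list the possible states of a point which also carries a multiplicity. Hence
$\calT(\sfZ_g^k)$ counts colored curves with an effective divisor (Proposition
\ref{prop:strata}). Divisors of large degree are then compared with the Jacobian
by Leray--Hirsch (Proposition \ref{prop:pic}).

The main saving is in the first step. In \cite{Kannan}, the corresponding
identity is reached by passing to Hassett spaces with the plethystic exponential
and \cite[Theorem A]{KSY}, taking a coproduct and invariants in bisymmetric
functions, returning with the plethystic logarithm, and computing that the
composite is $\calT$. All of this is replaced here by a single bijection. In the
second step we map straight to the degree-zero Jacobian. Thus we need no
Poincar\'e bundle over the moduli stack, and no separate theorem comparing Picard
stacks of different degrees.

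\subsection{Related work}
The idea of reaching $\Pic_{g,n}$ through relative symmetric powers comes from
Kannan--Song \cite[Proposition E]{KS} and Kannan \cite{Kannan}, and we retain it.
Our map to the Jacobian incorporates the isogeny used to prove independence of
the degree by Bae--Maulik--Shen--Yin \cite{BMSY} and in \cite[Lemma 4.3]{KS}. See
\cite{PPSW} for another proof of that independence.

Lemma \ref{lem:colors} is classical; it is applied to moduli of curves by
Bergstr\"om--Canning--Petersen--Schmitt \cite[Lemma 2.1]{BCPS}. Superimposing two
labeled configurations, as in Proposition \ref{prop:strata}, is the mechanism
behind the rule $(AB)^{[X]}=A^{[X]}B^{[X]}$ for the power structure of
Gusein-Zade--Luengo--Melle-Hern\'andez \cite{GLM}. For a fixed curve, the analogue
of that proposition can also be read off from Getzler's product formula for
configuration spaces \cite{Getzler}. What we add is the observation that $\calT$
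is itself such a superposition. None of the results mentioned in this subsection
is assumed below.

\section{Symmetric functions and colored curves}

We work over $\CC$, with rational cohomology. Curves are smooth, projective and
connected. All our stacks are separated Deligne--Mumford stacks with
quasi-projective coarse spaces, and they have the same cohomology as their coarse
spaces. We use the following standard properties of mixed Hodge structures
\cite{Deligne,PS}.

\begin{enumerate}
\item[(H1)] The invariant $\chi_k$ vanishes for $k<0$ and is additive over
stratifications. Consequently, if a morphism $X_1\sqcup\cdots\sqcup X_s\to X$ is
bijective on isomorphism classes of complex points, then
$\chi_k(X)=\sum_i\chi_k(X_i)$. (A bijective morphism of complex varieties is an
isomorphism over a dense open subset of the target; apply this to the coarse
spaces and induct on dimension.)
\item[(H2)] For a finite group $G$ acting on $X$, we have
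$H^*_c([X/G])=H^*_c(X)^G$ as mixed Hodge structures.
\item[(H3)] Proper pullback on $H_c^*$, and cup product
$H^{j-2}_c(X)(-1)\to H^j_c(X)$ with a first Chern class, are morphisms of mixed
Hodge structures. A bijective morphism of mixed Hodge structures is an
isomorphism.
\end{enumerate}

\subsection{Colors}
Let $A$ be a countable set, whose elements we call colors, and let
$(w_a)_{a\in A}$ be variables. For a finitely supported function
$\nu\colon A\to\Z_{\geq0}$, put
\[ |\nu|=\sum_a\nu_a,\qquad w^\nu=\prod_aw_a^{\nu_a},\qquad
   \bbS_\nu=\prod_a\bbS_{\nu_a}\subset\bbS_{|\nu|}. \]
For $f\in\hat\Lambda$, let $f(w)$ be the result of substituting
$p_j=\sum_aw_a^j$. If $A$ is infinite, then $f(w)$ determines $f$.

When $2g-2+|\nu|>0$, define
\[ \M_{g,\nu}:=[\M_{g,|\nu|}/\bbS_\nu]\quad\text{and}\quad
   \Pic_{g,\nu}:=[\Pic_{g,|\nu|}/\bbS_\nu]. \]
The first stack parameterizes \emph{colored curves of type $\nu$}: curves $C$ of
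genus $g$ with pairwise disjoint reduced divisors $F_a$ of degree $\nu_a$, one
for each $a\in A$. The second is the relative Jacobian over the first. In sums
over these stacks, the term $\nu=0$ is omitted when $g=1$.

\begin{lem}\label{lem:colors}
For any countable set of colors,
\[ \sfZ_g^k(w)=\sum_\nu\chi_k(\M_{g,\nu})\,w^\nu\quad\text{and}\quad
   \sfJ_g^k(w)=\sum_\nu\chi_k(\Pic_{g,\nu})\,w^\nu. \]
\end{lem}

\begin{proof}
Let $V$ be a representation of $\bbS_n$ and let $|\nu|=n$. The monomial and
complete symmetric functions are dual bases, so the coefficient of $w^\nu$ in
$(\ch_nV)(w)$ is $\langle\ch_nV,\prod_ah_{\nu_a}\rangle$. By Frobenius
reciprocity this equals $\dim V^{\bbS_\nu}$ \cite[\S I.4 and \S I.7]{Macdonald}.
Apply this to each $\gr^W_kH^j_c$ and use (H2).
\end{proof}

\subsection{The transformation as a change of colors}
From now on we identify $f\in\hat\Lambda$ with $f(y)$, where
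$y=(y_1,y_2,\ldots)$, and $\nu$ denotes a type for the colors $1,2,\ldots$. Set
$y_0:=1$, so that $P_j=\sum_{a\geq0}y_a^j$. Then
\[ \calT(p_j)=\frac{P_j}{1-x^j}-1=\sum_{(a,i)\in A'}(y_ax^i)^j,
   \qquad\text{where } A':=\Z_{\geq0}^2\smallsetminus\{(0,0)\}. \]
Each $y_ax^i$ here has positive degree, so by continuity $\calT(f)$ is $f(w)$ for
the color set $A'$, evaluated at $w_{a,i}=y_ax^i$. Lemma \ref{lem:colors} gives
\begin{equation}\label{eqn:recolor}
\calT(\sfZ_g^k)=\sum_\mu\chi_k(\M_{g,\mu})
\prod_{(a,i)\in A'}(y_ax^i)^{\mu_{a,i}},
\end{equation}
where $\mu$ runs over types for $A'$.

\section{Proofs of the main results}

Let $\calS_{g,\nu}^m$ be the stack of colored curves $(C,(F_a))$ of genus $g$ and
type $\nu$, together with an effective divisor $D$ of degree $m\geq0$. The
divisor may be nonreduced and may contain colored points. We exclude only the
case $(g,\nu,m)=(1,0,0)$.

\begin{prop}\label{prop:strata}
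The coefficient of $y^\nu x^m$ in $\calT(\sfZ_g^k)$ is
$\chi_k(\calS_{g,\nu}^m)$.
\end{prop}

\begin{proof}
By (\ref{eqn:recolor}), the coefficient is $\sum_\mu\chi_k(\M_{g,\mu})$, summed
over the finitely many $\mu$ with
\[ \sum_i\mu_{a,i}=\nu_a\ \text{ for all }a\geq1
   \qquad\text{and}\qquad \sum_{a,i}i\,\mu_{a,i}=m. \]
For these $\mu$, define a morphism $\coprod_\mu\M_{g,\mu}\to\calS_{g,\nu}^m$ by
sending $(C,(F_{a,i}))$ to the same curve $C$ with
\[ F_a=\sum_iF_{a,i}\quad(a\geq1)\qquad\text{and}\qquad D=\sum_{a,i}i\,F_{a,i}. \]
It is bijective on isomorphism classes: $F_{a,i}$ is recovered as the set of
points which have color $a$ and multiplicity $i$ in $D$, where $a=0$ means
uncolored. Now apply (H1).
\end{proof}

\subsection{From divisors to the Jacobian}
We use Leray--Hirsch in the following relative form.

\begin{lem}\label{lem:LH}
Let $\pi\colon X\to B$ and $\rho\colon Y\to B$ be smooth and proper, let
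$f\colon X\to Y$ be a morphism over $B$, and let $\eta=c_1(T_{X/B})$. Suppose that
for every complex point $b$ of $B$, the classes $1,\eta,\ldots,\eta^r$ form a
basis of $H^*(X_b)$ as a module over $H^*(Y_b)$. Then
$\chi_k(X)=\sum_{i=0}^r\chi_{k-2i}(Y)$.
\end{lem}

\begin{proof}
The rule $(\alpha_i)\mapsto\sum_i\eta^i\cup f^*\alpha_i$ defines a morphism
$\bigoplus_{i=0}^rR\rho_*\QQ[-2i]\to R\pi_*\QQ$ in the derived category of sheaves
on $B$. By proper base change and the hypothesis, it is an isomorphism on stalks,
hence an isomorphism. Applying $H^j_c(B,-)$ shows that the same rule gives a
bijection
\[ \bigoplus_{i=0}^rH_c^{j-2i}(Y)(-i)\longrightarrow H^j_c(X). \]
By (H3) this is an isomorphism of mixed Hodge structures. Take $\gr_k^W$ and the
alternating sum of dimensions.
\end{proof}

\begin{prop}\label{prop:pic}
With the convention $\Pic_{1,0}:=\M_{1,1}$, we have for all $\nu$ and all
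$m\geq2g-1$
\[ \chi_k(\calS_{g,\nu}^m)=\sum_{i=0}^{m-g}\chi_{k-2i}(\Pic_{g,\nu}). \]
\end{prop}

\begin{proof}
We check the hypothesis of Lemma \ref{lem:LH} for $X=\calS_{g,\nu}^m$,
$Y=\Pic_{g,\nu}$ and $r=m-g$.

Suppose first that $N:=2g-2+|\nu|$ is positive, and take $B=\M_{g,\nu}$. Then $X$
and $Y$ are smooth and proper over $B$, with fibers $\Sym^mC$ and $\Pic^0(C)$. The
line bundle $K=\omega_C(\sum_aF_a)$ has degree $N$ and is defined on the
universal curve over $B$, so
\[ f(D)=\calO_C(ND)\otimes K^{-m} \]
defines a morphism $f\colon X\to Y$ over $B$. On a fiber, it factors as
\[ \Sym^mC\xrightarrow{\ D\mapsto\calO_C(D)\ }\Pic^m(C)
   \xrightarrow{\ L\mapsto L^N\otimes K^{-m}\ }\Pic^0(C). \]
Up to translations, the second map is multiplication by $N$ on a complex torus,
so it induces an isomorphism on rational cohomology. The first map is a
$\PP^r$-bundle by Riemann--Roch \cite[\S VII.2]{ACGH}. Its fibers have trivial
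normal bundle, so $\eta$ restricts on each of them to $c_1(T_{\PP^r})$, which
generates the ring $H^*(\PP^r)$. By the classical Leray--Hirsch theorem,
$1,\eta,\ldots,\eta^r$ is the required basis.

It remains to treat $(g,\nu)=(1,0)$, which matters only for the constant
$\epsilon_{1,k}$. Take $B=Y=\M_{1,1}$, and let $f$ send $(C,D)$ to $E=\Pic^0(C)$.
The points $z\in C$ with $D\sim mz$ form a torsor under $E[m]$. Choosing one
identifies $(C,z)$ with $(E,0)$, and $D$ with a member of
$|m\cdot0|\cong\PP^{m-1}$. Thus $X$ is the quotient of a $\PP^{m-1}$-bundle over
$B$ by the $m$-torsion of the universal elliptic curve. It is therefore smooth
and proper over $B$, with fibers $[\PP^{m-1}/E[m]]$. Automorphisms of projective
space act trivially on its cohomology, so each fiber has cohomology
$H^*(\PP^{m-1})$, with basis $1,\eta,\ldots,\eta^{m-1}$.
\end{proof}

\subsection{The limit}
Theorem 1 now follows by comparing coefficients.

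\begin{thmone}
For all $g\geq1$ and all $k$, the series $(1-x)\calT(\sfZ_g^k)$ is a polynomial
in $x$ whose value at $x=1$ is
$\sum_{i=0}^{\floor{k/2}}\sfJ_g^{k-2i}+\epsilon_{g,k}$.
\end{thmone}

\begin{proof}
Write $\calT(\sfZ_g^k)=\sum_mc_mx^m$ with $c_m\in\hat\Lambda$, and let
$m\geq\max(2g-1,\,g+\floor{k/2})$. By Propositions \ref{prop:strata} and
\ref{prop:pic} and the vanishing in negative weights, the coefficient of $y^\nu$
in $c_m$ is
\[ \sum_{i=0}^{\floor{k/2}}\chi_{k-2i}(\Pic_{g,\nu}). \]
For $(g,\nu)\neq(1,0)$, this is the coefficient of $y^\nu$ in
$\sum_i\sfJ_g^{k-2i}$, by Lemma \ref{lem:colors}. For $(g,\nu)=(1,0)$ it is
$\epsilon_{1,k}$, because the coarse space $\mathbb{A}^1$ of $\M_{1,1}$ has
$\chi_2=1$ and all other $\chi_\ell=0$. So
$c_m=\sum_i\sfJ_g^{k-2i}+\epsilon_{g,k}$ for all large $m$. Hence
\[ (1-x)\calT(\sfZ_g^k)=c_0+\sum_{m\geq1}(c_m-c_{m-1})x^m \]
is a polynomial, and at $x=1$ it telescopes to this eventual value of $c_m$.
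\end{proof}

\begin{proof}[Proof of Corollary 2]
Let $(\sfZ,\sfJ,e)$ be either $(\sfZ_g^0,\sfJ_g^0,1)$ or
$(\sfZ_g^{top},\sfJ_g^{top},2)$. We claim that $(1-x)^e\calT(\sfZ)$ is a
polynomial with value $\sfJ$ at $x=1$. The first case is Theorem 1 with $k=0$. In
the second, Poincar\'e duality gives $\sfZ=\sum_k\sfZ_g^k$ and
$\sfJ=\sum_k\sfJ_g^k$, and these sums are finite in each degree. Summing
Propositions \ref{prop:strata} and \ref{prop:pic} over $k$ shows that $x^m$ has
coefficient $(m-g+1)\sfJ$ in $\calT(\sfZ)$ for $m\geq2g-1$. The coefficients of
$(1-x)\calT(\sfZ)$ are thus eventually equal to $\sfJ$, and the claim follows by
telescoping.

Now write $\sfZ$ as a finite sum $\sum_\alpha z_\alpha\prod_jP_j^{\alpha_j}$ of
distinct Laurent monomials, with nonzero rational coefficients. Then
\[ (1-x)^e\calT(\sfZ)=\sum_\alpha z_\alpha R_\alpha(x)\prod_jP_j^{\alpha_j},
   \qquad R_\alpha(x):=(1-x)^e\prod_j(1-x^j)^{-\alpha_j}. \]
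The Laurent monomials are linearly independent over $\QQ$, so the claim forces
each $R_\alpha$ to be a polynomial. Its order of vanishing at $x=1$ is
$e-\sum_j\alpha_j$, which is therefore nonnegative. Since $(1-x^j)/(1-x)$ takes
the value $j$ at $x=1$, we get $R_\alpha(1)=\prod_jj^{-\alpha_j}$ when
$\sum_j\alpha_j=e$, and $R_\alpha(1)=0$ otherwise.
\end{proof}

\begin{thebibliography}{BMSY25}

\bibitem[ACGH85]{ACGH}
E.~Arbarello, M.~Cornalba, P.~A.~Griffiths, and J.~Harris,
\emph{Geometry of algebraic curves, Vol.~I}, Springer, 1985.

\bibitem[BCPS26]{BCPS}
J.~Bergstr\"om, S.~Canning, D.~Petersen, and J.~Schmitt,
\emph{Motivic Euler characteristics of moduli spaces of curves},
arXiv:2610.09694.

\bibitem[BMSY25]{BMSY}
Y.~Bae, D.~Maulik, J.~Shen, and Q.~Yin,
\emph{The intrinsic cohomology ring of the universal compactified Jacobian over
the moduli space of stable curves}, preprint, 2025.

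\bibitem[CFGP23]{CFGP}
M.~Chan, C.~Faber, S.~Galatius, and S.~Payne,
\emph{The $S_n$-equivariant top weight Euler characteristic of $\M_{g,n}$},
Amer. J. Math. \textbf{145} (2023), 1549--1585.

\bibitem[Del74]{Deligne}
P.~Deligne, \emph{Th\'eorie de Hodge, III},
Publ. Math. IH\'ES \textbf{44} (1974), 5--77.

\bibitem[Get95]{Getzler}
E.~Getzler, \emph{Mixed Hodge structures of configuration spaces},
arXiv:alg-geom/9510018.

\bibitem[GLM04]{GLM}
S.~M.~Gusein-Zade, I.~Luengo, and A.~Melle-Hern\'andez,
\emph{A power structure over the Grothendieck ring of varieties},
Math. Res. Lett. \textbf{11} (2004), 49--57.

\bibitem[Gor14]{Gorsky}
E.~Gorsky, \emph{The equivariant Euler characteristic of moduli spaces of
curves}, Adv. Math. \textbf{250} (2014), 588--595.

\bibitem[Kan26]{Kannan}
S.~Kannan, \emph{Euler characteristics of the universal Picard stack},
arXiv preprint, February 2026.

\bibitem[KS26]{KS}
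S.~Kannan and T.~D.~Song,
\emph{Virtual Hodge numbers of $\M_{g,n}(\PP^r,d)$: stability and calculations},
arXiv:2601.07981.

\bibitem[KSY24]{KSY}
S.~Kannan, S.~Serpente, and C.~H.~Yun,
\emph{Equivariant Hodge polynomials of heavy/light moduli spaces},
Forum Math. Sigma \textbf{12} (2024), e34.

\bibitem[Mac95]{Macdonald}
I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, second ed.,
Oxford University Press, 1995.

\bibitem[PPSW26]{PPSW}
R.~Pandharipande, D.~Petersen, J.~Schmitt, and S.~Wood,
\emph{Universal compactified Jacobians: cohomological invariance and boundary
combinatorics}, with an appendix by J.~Feusi and Q.~Yin, arXiv:2604.18377.

\bibitem[PS08]{PS}
C.~A.~M.~Peters and J.~H.~M.~Steenbrink, \emph{Mixed Hodge structures},
Springer, 2008.

\end{thebibliography}

\end{document}
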